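\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=35mm,bottom=30mm,left=20mm,right=20mm]{geometry}

\title{The dimension of sets in $\mathbb{Z}^d$ whose exponential sums\\ have small $L^1$-norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\maketitle

\begin{abstract}
Let $A\subset\Z^d$ be finite and suppose that $F_A(x)=\sum_{a\in A}\exp(2\pi i\,a\cdot x)$ has $L^1$-norm at most $M$. Petridis and Hanson showed that certain kinds of multidimensional structure force $M$ to be large. We prove a converse that assumes nothing about the shape of $A$: the whole of $A$ lies in $O(M^4\log^2M)$ affine subspaces of dimension $O(\log^{10}M)$. The bounds depend on neither $d$ nor $|A|$, and there is no exceptional set. We also show that $A$ splits into $M^{O(\log M)}$ sets of dimension $O(\log M)$, each of norm at most $M$, and that $A$ meets only $M^{O(1)}$ of the $2^d$ residue classes modulo $2$. Finally we draw the corresponding conclusions for Freiman images of sets of integers.
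\end{abstract}

\section{Introduction}

First a word on notation. The letters $C$ and $c$ stand for large and small positive absolute constants, which may change from one occurrence to the next. In particular they never depend on the dimension $d$. The letter $M$ always denotes a real number that is at least $2$.

With $e(t)=\exp(2\pi it)$, the exponential sum of a finite set $A\subset\Z^d$ and its $L^1$-norm are
$$F_A(x)=\sum_{a\in A}e(a\cdot x),\qquad \|F_A\|_1=\int_{\T^d}|F_A(x)|\,dx .$$
For brevity we call $\|F_A\|_1$ the \emph{norm} of $A$. It is at least $1$ when $A$ is not empty. On every compact group, norms, inner products, convolutions and Fourier coefficients refer to the Haar probability measure.

The subject starts from a conjecture of Littlewood, which was settled in \cite{MPS} and \cite{Konyagin}.

\begin{theorem}[McGehee--Pigno--Smith, Konyagin]\label{thm:MPS}
Every finite non-empty set $A\subset\Z^d$ satisfies $\|F_A\|_1\geq c\log|A|$.
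\end{theorem}

This is usually stated for $d=1$. The result in \cite{MPS} allows arbitrary coefficients of modulus one. The general case therefore follows by applying it to $t\mapsto F_A(x+tv)$ and averaging over $x$, where $v\in\Z^d$ is chosen so that $a\mapsto a\cdot v$ is injective on $A$.

The cube $\{1,\dots,L\}^d$ has norm at least $(c\log L)^d$, which suggests that the norm is sensitive to dimension. Petridis \cite{Petridis} confirmed this for sets all of whose non-empty rows are large, and Hanson \cite{Hanson} found the sharp order of magnitude for such sets. Petridis also raised the inverse problem of describing the sets whose norm is small. After a first step by Bloom and Green \cite{BG}, Alsalem \cite{Alsalem1,Alsalem2} recently solved it at the bottom of the range: if $A\subset\Z$ has norm at most $K\log|A|$, then apart from $|A|^\eta$ points it is a signed sum of $O_{K,\eta}(1)$ arithmetic progressions.

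The norm can be anywhere between $c\log|A|$ and $|A|^{1/2}$, and much less is known in the rest of this range. We ask how high-dimensional an \emph{arbitrary} set of norm at most $M$ can be.

\begin{definition}
A \emph{flat} is an affine subspace of $\R^d$. A \emph{section} of $A\subset\Z^d$ is a set $A\cap(b+\Lambda)$, where $b\in\Z^d$ and $\Lambda$ is a subgroup of $\Z^d$. The section has \emph{rank at most $r$} if $\Lambda$ can be chosen of rank at most $r$.
\end{definition}

Two answers can be extracted from the literature. An argument of Zygmund, noted by Pichorides \cite{Pichorides} and found again by Bedert \cite{Bedert}, places $A$ in a single flat of dimension $CM^2\log|A|$. The cube suggests that the relevant dimension should be exponentially smaller than this, and for most of $A$ that is known. Large subsets of $A$ have large additive energy \cite{Bedert}. So the weak polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao \cite{GGMT} covers all but $\varepsilon|A|$ points of $A$ by $(M/\varepsilon)^C$ flats of dimension $C\log(M/\varepsilon)$. However, $|A|$ may be exponentially large in $M$, and then so may the part left uncovered. The geometric restrictions of Burgin and Mao \cite{BM} likewise concern large subsets of $A$.

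Our main result accounts for every point of $A$, with a polynomial number of flats.

\begin{theorem}\label{thm:main}
Let $A\subset\Z^d$ be finite and suppose that $\|F_A\|_1\leq M$. Then $A$ is contained in the union of at most
$$CM^4\log^2M$$
flats, each of dimension at most $C\log^{10}M$.
\end{theorem}

Both bounds have the right form. We will see that the exponent $4$ cannot be replaced by anything below $2$, nor the exponent $10$ by anything below $1$.

At the price of a quasi-polynomial number of pieces, the dimension can be made optimal to within a factor $\log\log M$, and the cover becomes an exact decomposition.

\begin{theorem}\label{thm:partition}
Let $A\subset\Z^d$ be finite and suppose that $\|F_A\|_1\leq M$. Then $A$ is the disjoint union of at most $M^{C\log M}$ sections of rank at most $C\log M$. Each of them has norm at most $M$.
\end{theorem}

Conversely, any set with such a decomposition has norm at most $M^{C\log M}$ by the triangle inequality. So, up to quasi-polynomial losses, the inverse problem in all dimensions reduces to the inverse problem in dimension $O(\log M)$.

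Both theorems rest on the following arithmetic statement.

\begin{theorem}\label{thm:residues}
Let $A\subset\Z^d$ be finite and suppose that $\|F_A\|_1\leq M$. Then $A$ meets at most $M^C$ cosets of $2\Z^d$.
\end{theorem}

Adding points to a set can reduce its norm enormously: every finite set of integers lies in an interval. Our results say that adding points cannot conceal dimension. For instance, \emph{every} finite set containing $\{0,1\}^d$ has norm at least $c\,2^{cd}$. It matters here that the coefficients are all $0$ or $1$, since products of de la Vall\'ee Poussin kernels give polynomials of $L^1$-norm at most $2$ whose coefficients equal $1$ on any prescribed finite set.

As in \cite{Petridis}, the dimension of a set of integers is measured through its Freiman images.

\begin{definition}
A map $\theta$ from a subset $B$ of an abelian group to another abelian group is a \emph{Freiman homomorphism of degree $k$} if $\theta(b_1)+\dots+\theta(b_k)$ depends only on $b_1+\dots+b_k$. It is a \emph{Freiman isomorphism of degree $k$} onto its image if it is injective and its inverse has the same property.
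\end{definition}

\begin{theorem}\label{thm:integers}
Let $B\subset\Z$ be finite with $\|F_B\|_1\leq M$, and let $\theta:B\to\Z^d$ be a Freiman homomorphism of degree at least $CM^3\log M$. Then $\theta(B)$ is contained in $CM^4\log^2M$ flats of dimension at most $C\log^{10}M$, and it meets at most $M^C$ cosets of $2\Z^d$.
\end{theorem}

The paper continues as follows. Theorem~\ref{thm:residues} is proved in Sect.~\ref{sec:residues}. In Sect.~\ref{sec:partition} we apply it repeatedly to obtain Theorem~\ref{thm:partition}. In Sect.~\ref{sec:main} we reduce the number of pieces from quasi-polynomial to polynomial, which gives Theorem~\ref{thm:main}. Sect.~\ref{sec:integers} contains the proof of Theorem~\ref{thm:integers}. In Sect.~\ref{sec:examples} we test the bounds against examples and describe what remains open.

\section{A variant of the method of McGehee, Pigno and Smith}\label{sec:residues}

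We start with two standard facts about sections. Let $\Lambda^\perp\subset\T^d$ be the annihilator of a subgroup $\Lambda$. Then
\begin{equation}\label{eq:section}
F_{A\cap(b+\Lambda)}(x)=\int_{\Lambda^\perp}F_A(x+y)\,e(-b\cdot y)\,dy .
\end{equation}
Hence the norm of a section is at most the norm of $A$. Moreover, if $\lambda_1,\dots,\lambda_r$ is a basis of $\Lambda$, then $x\mapsto(\lambda_1\cdot x,\dots,\lambda_r\cdot x)$ carries Haar measure on $\T^d$ to Haar measure on $\T^r$. A subset of $b+\Lambda$ may therefore be regarded as a subset of $\Z^r$ without changing its norm.

The plan for Theorem~\ref{thm:residues} is to select one point of $A$ from each residue class and to show that the selected points have large additive energy. They may form a tiny part of $A$, so the usual application of H\"older's inequality to $F_A$ is useless. We first damp $F_A$ by an outer function, as in \cite{MPS}. The new feature is that the outer function has its spectrum in $2\Z^d$. It then acts on each residue class separately, and preserves the first coefficient of every class at once.

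We need the following combination of the Balog--Szemer\'edi--Gowers theorem and Pl\"unnecke's inequality; see \cite[Chapters 2 and 6]{TV}.

\begin{lemma}[Balog--Szemer\'edi--Gowers, Pl\"unnecke]\label{lem:BSG}
Let $K\geq2$ and let $B\subset\Z^d$ be a finite set with $\|F_B\|_4^4\geq|B|^3/K$. Then there is $B'\subset B$ with $|B'|\geq K^{-C}|B|$ and $|B'+B'+B'|\leq K^C|B'|$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:residues}]
Let $A_1,\dots,A_V$ be the non-empty intersections of $A$ with cosets of $2\Z^d$. The annihilator of $2\Z^d$ is $\Omega=\{0,\tfrac12\}^d$. Put
\begin{equation}\label{eq:W}
W(x)=2^{-d}\sum_{y\in\Omega}|F_A(x+y)| .
\end{equation}
Then $\int W\leq M$, and \eqref{eq:section} gives $|F_{A_i}|\leq W$ for every $i$.

The function $W$ is continuous and invariant under $\Omega$. By uniform approximation there is a real trigonometric polynomial $w$ with spectrum in $2\Z^d$ such that
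$$\log(1+W/M)\leq w\leq 1+\log(1+W/M).$$
In particular $\widehat w(0)\leq2$. Fix $\omega\in\R^d$ with rationally independent coordinates and define
$$u(x)=\exp\Big(-\widehat w(0)-2\sum_{\omega\cdot t>0}\widehat w(t)\,e(t\cdot x)\Big).$$
The real part of the exponent is $-w$, so
\begin{equation}\label{eq:u}
|u|\leq\frac{M}{M+W}.
\end{equation}
Expanding the exponential shows that $u$ has an absolutely convergent Fourier series, that $\widehat u(0)=\exp(-\widehat w(0))\geq e^{-2}$, and that every other frequency $t$ of $u$ satisfies $t\in2\Z^d$ and $\omega\cdot t>0$.

Let $G=F_Au$. By \eqref{eq:u} we have $\|G\|_1\leq M$. The functions $F_{A_i}u$ have their spectra in different cosets of $2\Z^d$, so they are orthogonal. By \eqref{eq:u} each of them is bounded by $M$. Therefore
$$\|G\|_2^2\leq VM^2 .$$

Let $b_i$ be the point of $A_i$ at which $a\mapsto\omega\cdot a$ is least, and let $B=\{b_1,\dots,b_V\}$. By the description of the spectrum of $u$,
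$$\widehat G(b_i)=\sum_{a\in A_i}\widehat u(b_i-a)=\widehat u(0)\geq e^{-2}.$$
Summing over $i$ and using H\"older's inequality twice, we get
$$e^{-2}V\leq\langle G,F_B\rangle\leq\|G\|_{4/3}\|F_B\|_4\leq\|G\|_1^{1/2}\|G\|_2^{1/2}\|F_B\|_4\leq MV^{1/4}\|F_B\|_4 .$$
Thus $\|F_B\|_4^4\geq e^{-8}M^{-4}V^3$. Lemma~\ref{lem:BSG} provides $B'\subset B$ with $|B'|\geq M^{-C}V$ and $|B'+B'+B'|\leq M^C|B'|$.

We finish with an observation that also underlies the work of Green, Manners and Tao on dimension \cite{GMT}. The sums $b+2b'$ with $b,b'\in B'$ are all different. Indeed, the residue class of the sum determines $b$, and then $b'$ is determined because $\Z^d$ has no torsion. Hence $|B'|^2\leq M^C|B'|$, and so $V\leq M^C$.
\end{proof}

\section{Passing to logarithmic dimension}\label{sec:partition}

We now prove Theorem~\ref{thm:partition}. Like the quantitative idempotent theorem of Green and Sanders \cite{GS}, it is proved by induction on the norm. In our case the norm is halved at every step, so there are only about $\log M$ steps.

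Characters $\gamma_1,\dots,\gamma_r$, written additively, are \emph{dissociated} if they satisfy no non-trivial relation with coefficients in $\{-1,0,1\}$. Rudin's inequality (\cite{Rudin}, \cite[Chapter 4]{TV}) says that then $\|\sum z_j\gamma_j\|_p\leq C\sqrt p\,(\sum|z_j|^2)^{1/2}$ for all $p\geq2$. The next lemma is the familiar consequence behind both Zygmund's argument and Chang's theorem \cite{Chang}.

\begin{lemma}[Zygmund, Chang]\label{lem:Chang}
Let $K\geq2$ and let $g$ be a function on a torus or a finite abelian group with $\|g\|_\infty\leq K\|g\|_1$. If $\gamma_1,\dots,\gamma_r$ are dissociated, then
$$\sum_{j=1}^r|\widehat g(\gamma_j)|\leq C\sqrt{r\log K}\;\|g\|_1 .$$
\end{lemma}

\begin{proof}
The left side equals $\langle g,\sum z_j\gamma_j\rangle$ for suitable $z_j$ of modulus one. Apply H\"older's inequality and Rudin's inequality with $p=2+\log K$. For the conjugate exponent $p'$ we have $\|g\|_{p'}\leq K^{1/p}\|g\|_1\leq e\|g\|_1$.
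\end{proof}

Taking $g=F_A$ and $K=2|A|$, and then using Theorem~\ref{thm:MPS}, we recover the following known bound.
\begin{equation}\label{eq:dissociated}
\text{If $\|F_A\|_1\leq M$, then every dissociated subset of $A$ has at most $CM^3$ elements.}
\end{equation}

Theorem~\ref{thm:residues} lets us apply Lemma~\ref{lem:Chang} with $K=M^C$ in place of $K=2|A|$, provided that we work on cosets of $\Omega$.

\begin{lemma}\label{lem:heavy}
There is an absolute constant $C_0$ with the following property. Let $A\subset\Z^d$ be finite and non-empty, with $\|F_A\|_1\leq m\leq M$ and $d>C_0\log M$. Then there is a subgroup $\Lambda'$ of index two in $\Z^d$ such that $A\setminus\Lambda'$ is the disjoint union of at most $M^C$ sections of norm at most $m/2$.
\end{lemma}

\begin{proof}
For $\gamma\in\Z^d/2\Z^d$ let $A_\gamma$ be the part of $A$ in the class $\gamma$. Call $\gamma$ \emph{heavy} if $A_\gamma$ has norm greater than $m/2$. Suppose that $\gamma_1,\dots,\gamma_r$ are heavy and linearly independent over $\mathbb F_2$.

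For fixed $x\in\T^d$ consider the function on $\Omega$ given by
$$g_x(y)=F_A(x+y)=\sum_\gamma F_{A_\gamma}(x)\,e(\gamma\cdot y).$$
Its $L^1$-norm is $W(x)$, as defined in \eqref{eq:W}. By Theorem~\ref{thm:residues} it has at most $M^C$ non-zero Fourier coefficients, so $\|g_x\|_\infty\leq M^C\|g_x\|_1$. Lemma~\ref{lem:Chang} gives
$$\sum_{j=1}^r|F_{A_{\gamma_j}}(x)|\leq C\sqrt{r\log M}\;W(x).$$
Integrating over $x$ we obtain $rm/2\leq Cm\sqrt{r\log M}$. Hence $r\leq C_0\log M<d$.

So all the heavy classes lie in one linear hyperplane of $\Z^d/2\Z^d$. Let $\Lambda'$ be its preimage. Then $A\setminus\Lambda'$ is a union of at most $M^C$ sets $A_\gamma$ with $\gamma$ not heavy.
\end{proof}

Repeating this step gives the induction step for the theorem.

\begin{lemma}\label{lem:halving}
Let $A\subset\Z^d$ be finite and non-empty, with $\|F_A\|_1\leq m\leq M$. Then $A$ is the disjoint union of one section of rank at most $C_0\log M$ and at most $M^C$ sections of norm at most $m/2$.
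\end{lemma}

\begin{proof}
Translate $A$ so that it contains $0$. We construct sets $A=A^{(0)}\supset A^{(1)}\supset\cdots$, each of which is the intersection of $A$ with a subgroup.

Given $A^{(j)}$, let $\Lambda_j$ be the subgroup that it generates. Then $A^{(j)}=A\cap\Lambda_j$, so $A^{(j)}$ has norm at most $m$. If $\Lambda_j$ has rank at most $C_0\log M$, we stop. Otherwise we identify $\Lambda_j$ with a standard lattice and apply Lemma~\ref{lem:heavy}. It gives a subgroup $\Lambda_j'$ of index two in $\Lambda_j$, and we put $A^{(j+1)}=A\cap\Lambda_j'$. The set $A^{(j)}\setminus A^{(j+1)}$ is the disjoint union of at most $M^C$ sections of $A$ of norm at most $m/2$.

It remains to bound the number of steps. Since $A^{(j)}$ generates $\Lambda_j$, there is a point $t_j\in A^{(j)}\setminus\Lambda_j'$. All the later points $t_{j+1},t_{j+2},\dots$ lie in $\Lambda_j'$. Looking at the first non-zero coefficient of a relation, we see that the $t_j$ are dissociated. They belong to $A$, so by \eqref{eq:dissociated} the construction stops after at most $CM^3$ steps.
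\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
Apply Lemma~\ref{lem:halving} with $m=M$. Then apply it with $m=M/2$ to each of the resulting non-empty sections of norm at most $M/2$, and continue in this way. A section of a section of $A$ is a section of $A$. After at most $1+\log_2M$ rounds the sections still to be treated have norm less than $1$, so they are empty. The number of sections of rank at most $C_0\log M$ produced along the way is at most $M^{C\log M}$. Their norms are at most $M$ by \eqref{eq:section}.
\end{proof}

\section{Polynomially many flats}\label{sec:main}

To prove Theorem~\ref{thm:main} we show that every subset $R$ of $A$, however small, has a proportion $cM^{-4}$ of its points in one flat of low dimension.

The sum $F_R/|R|$ correlates with $F_A$, so it is large on a set $D$ that carries part of the mass of $|F_A|$. The measure of $D$ could be exponentially small in $M$. Theorem~\ref{thm:partition} shows that $D$ nevertheless has quasi-polynomial density in a coset of a subgroup of small codimension. This is the range of densities handled by the method of Kelley and Meka \cite{KM}.

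We will work in a vector space $G$ over $\mathbb F_q$, where the prime $q$ is very large. For a non-empty set $X\subset G$ put
$$\mu_X=\frac{|G|}{|X|}\,1_X,\qquad\rho_X=\mu_X*\mu_{-X}.$$
The next two lemmas are known in substance. We include the proofs because we need constants that do not depend on $q$. The first is Sanders' combination \cite{Sanders} of Chang's theorem with the almost-periodicity theorem of Croot and Sisask \cite{CS}.

\begin{lemma}[Croot--Sisask, Sanders]\label{lem:CS}
Let $0<\beta\leq1/2$, let $X\subset G$ have density at least $\beta$, and let $S\subset G$. Put $\Phi=\rho_X*1_S$. Then there is a subspace $H$ of codimension at most $C\log^4(1/\beta)$ such that $|\Phi(t)-\Phi(0)|\leq1/4$ for all $t\in H$.
\end{lemma}

\begin{proof}
The Croot--Sisask theorem (see \cite[Section 4]{Sanders}) holds in every finite abelian group. It says that for $p\geq2$ and $0<\varepsilon<1$ the set $T$ of all $t$ with
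$$\|\mu_X*1_S(\cdot-t)-\mu_X*1_S\|_p\leq\varepsilon$$
has density at least $\beta^{Cp/\varepsilon^2}$. We take $p=2+\log(1/\beta)$, $k=\lceil\log_2(20/\beta)\rceil$ and $\varepsilon=1/(100k)$.

Since $\|\mu_{-X}\|_{p'}\leq\beta^{-1/p}\leq3$, translating $\Phi$ by an element of $T$ changes it by at most $3\varepsilon$ at every point. Let $\Psi$ be the convolution of $\Phi$ with $k$ copies of $\mu_T$. Then $\|\Psi-\Phi\|_\infty\leq3/100$.

Linearly independent characters are dissociated. So Lemma~\ref{lem:Chang}, applied to $\mu_T$, shows that the characters $\gamma$ with $|\widehat{\mu_T}(\gamma)|\geq1/2$ span a space of dimension at most $C\log^4(1/\beta)$. Let $H$ be its annihilator. For $t\in H$, Fourier inversion gives
$$|\Psi(t)-\Psi(0)|\leq2\cdot2^{-k}\sum_\gamma|\widehat{\mu_X}(\gamma)|^2\leq2^{1-k}\beta^{-1}\leq\frac1{10}.$$
Hence $|\Phi(t)-\Phi(0)|\leq\frac1{10}+\frac6{100}<\frac14$.
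\end{proof}

The second lemma is the sifting and density increment argument of \cite{KM}, in the form given by Bloom and Sisask \cite{BS}.

\begin{lemma}[Kelley--Meka]\label{lem:KM}
Let $0<\alpha\leq1/2$ and let $D\subset G$ have density at least $\alpha$. Then there are a subspace $H$ of codimension at most $C\log^5(1/\alpha)$ and a point $x\in G$ such that $D'=(D-x)\cap H$ is not empty and
$$\|\rho_{D'}\|_2\leq16 ,$$
where $\rho_{D'}$ and its norm are computed in $H$.
\end{lemma}

\begin{proof}
Let $\delta\geq\alpha$ be the density of $D$. If $\|\rho_D\|_2\leq16$ we take $H=G$. Otherwise $\|\rho_D\|_3>16$, and we will find a coset in which $D$ is four times as dense.

Let $S=\{\rho_D>8\}$, which is a symmetric set. Choose $s_1,s_2,s_3\in G$ independently and uniformly, and put $X=(D+s_1)\cap(D+s_2)\cap(D+s_3)$. For every $y$,
$$\E\,(1_X*1_{-X})(y)=(1_D*1_{-D})(y)^3=\delta^6\rho_D(y)^3 .$$
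Consequently
$$\E\,\langle1_X*1_{-X},\,1-4\cdot1_{G\setminus S}\rangle\geq\delta^6(16^3-4\cdot8^3)\geq\delta^6 .$$
Fix an $X$ for which the inner product is at least $\delta^6$. This set has density at least $\delta^3\geq\alpha^3$, and it satisfies $(\rho_X*1_S)(0)=\langle\rho_X,1_S\rangle\geq3/4$.

By Lemma~\ref{lem:CS} there is a subspace $H_1$ of codimension at most $C\log^4(1/\alpha)$ on which $\rho_X*1_S\geq1/2$. As $\rho_D\geq8\cdot1_S$, we have $\rho_X*\rho_D\geq4$ on $H_1$. Averaging over $H_1$ gives
$$4\leq(\mu_{H_1}*\mu_D*\mu_{-D}*\rho_X)(0)\leq\|\mu_{H_1}*\mu_D\|_\infty .$$
So $D$ has density at least $4\delta$ in some coset of $H_1$.

We translate this coset to the origin and repeat the argument inside $H_1$. Densities cannot exceed $1$, so the process ends after at most $\log(1/\alpha)$ steps.
\end{proof}

We now come to the main step of this section.

\begin{lemma}\label{lem:rich}
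Let $A\subset\Z^d$ be finite with $\|F_A\|_1\leq M$, and let $R$ be a non-empty subset of $A$. Then some flat of dimension at most $C\log^{10}M$ contains at least $cM^{-4}|R|$ points of $R$.
\end{lemma}

\begin{proof}
Let $A=A_1\cup\dots\cup A_Q$ be the partition in Theorem~\ref{thm:partition}. Thus $Q\leq M^{C\log M}$, and $A_i$ lies in a coset of a subgroup $\Lambda_i$ of rank at most $C\log M$. Choose a prime $q$ so large that the following hold for $G=(q^{-1}\Z/\Z)^d\subset\T^d$.
\begin{itemize}
\item[(A)] The points of $A$ are distinct modulo $q$.
\item[(B)] Every linearly independent subset of $A-A$ remains linearly independent modulo $q$.
\item[(C)] The averages over $G$ of $|F_A|$ and of each $|F_{A_i}|$ are at most $2M$.
\end{itemize}
Conditions (A) and (B) exclude finitely many primes, and (C) holds for large $q$ by the convergence of Riemann sums.

Put $P=F_R/|R|$ and $D=\{x\in G:|P(x)|\geq1/(4M)\}$. By (A) the average of $F_A\overline P$ over $G$ equals $1$. By (C) the points outside $D$ contribute at most $1/2$ to this average. Since $|P|\leq1$ and $|F_A|\leq\sum_i|F_{A_i}|$, there is an $i$ with
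$$\E_{x\in G}\,|F_{A_i}(x)|\,1_D(x)\geq\frac1{2Q}.$$
The function $|F_{A_i}|$ is constant on the cosets of $G_0=G\cap\Lambda_i^\perp$, a subspace of codimension at most $C\log M$. Using (C) again, we see that $D$ has density at least $\alpha=1/(4QM)$ in some coset of $G_0$.

Note that $\log(1/\alpha)\leq C\log^2M$. We apply Lemma~\ref{lem:KM} inside $G_0$. It gives a subspace $H$ of codimension at most $C\log^{10}M$ in $G$, a point $x\in G$, and a non-empty set $D'\subset H$ with $x+D'\subset D$ and $\|\rho_{D'}\|_2\leq16$. From now on all normalisations refer to $H$.

Define $g$ on $H$ by
$$g(y)=\mu_{D'}(y)\,\frac{P(x+y)}{|P(x+y)|}\quad\text{for }y\in D',$$
and $g=0$ elsewhere. For $b\in R$ let $\gamma_b$ be the character $y\mapsto e(b\cdot y)$ of $H$. Then
$$\frac1{4M}\leq\E_{y\in H}\,g(y)\overline{P(x+y)}\leq\frac1{|R|}\sum_{b\in R}|\widehat g(\gamma_b)| .$$
On the other hand, the convolution of $g$ with $y\mapsto\overline{g(-y)}$ is bounded pointwise by $\rho_{D'}$. By Parseval's identity,
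$$\sum_{\gamma\in\widehat H}|\widehat g(\gamma)|^4\leq\|\rho_{D'}\|_2^2\leq256 .$$
Let $R'$ be a largest fibre of the map $b\mapsto\gamma_b$. By Jensen's inequality,
$$\frac1{(4M)^4}\leq\frac1{|R|}\sum_{b\in R}|\widehat g(\gamma_b)|^4\leq256\,\frac{|R'|}{|R|}.$$

Modulo $q$, the differences of points of $R'$ lie in the annihilator of $H$, whose dimension is the codimension of $H$. By (B) they span a real vector space of at most the same dimension. So $R'$ lies in a flat of dimension at most $C\log^{10}M$.
\end{proof}

Applying Lemma~\ref{lem:rich} greedily to $A$ would cost a factor $\log|A|$ in the number of flats. Polynomial interpolation allows us to apply it to a much smaller set instead.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $A_1,\dots,A_Q$ as above, each in a flat of dimension at most $r=C_0\log M$. Let $t=\lceil M^{C_1}\rceil$, where $C_1$ is a large absolute constant to be fixed shortly.

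The real polynomials of degree at most $t$, restricted to $A_i$, form a vector space of dimension at most $(t+1)^r$. Hence there is $Y_i\subset A_i$ with $|Y_i|\leq(t+1)^r$ such that every polynomial of degree at most $t$ that vanishes on $Y_i$ also vanishes on $A_i$. The set $Y=\bigcup_iY_i$ satisfies $\log|Y|\leq CC_1\log^2M$.

Apply Lemma~\ref{lem:rich} repeatedly, taking $R$ to be the part of $Y$ not yet covered. Each application multiplies the size of that part by at most $1-cM^{-4}$. So $Y$ is covered by flats $L_1,\dots,L_s$ of dimension at most $C\log^{10}M$, where
$$s\leq CC_1M^4\log^2M .$$
We fix $C_1$ so large that the right side is at most $t$ for all $M\geq2$.

We claim that these flats cover $A$. Suppose that $a\in A$ lies in none of them. For each $j$ choose an affine function that vanishes on $L_j$ but not at $a$. The product of these functions has degree at most $t$ and vanishes on $Y$ but not at $a$. This contradicts the choice of the $Y_i$.
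\end{proof}

\section{Sets of integers}\label{sec:integers}

To prove Theorem~\ref{thm:integers} we need to know that Freiman isomorphisms nearly preserve the norm. Burgin and Mao \cite{BM} show that an isomorphism of degree $k$ changes the norm of $B$ by $O(|B|/k)$. The standard comparison of $L^1$-norms with trace norms of Toeplitz matrices shows that a degree polynomial in $M$ is enough.

\begin{lemma}\label{lem:Freiman}
Let $B\subset\Z$ be finite with $\|F_B\|_1\leq M$. If $A\subset\Z^d$ is Freiman isomorphic to $B$ of degree $k\geq CM^3\log M$, then $\|F_A\|_1\leq\sqrt2\,M$.
\end{lemma}

\begin{proof}
Write $jB$ for the $j$-fold sumset, with $0B=\{0\}$. By \eqref{eq:dissociated} a maximal dissociated subset of $B$ has $r\leq CM^3$ elements. Every point of $B$ is a combination of these elements with coefficients in $\{-1,0,1\}$. Hence $|kB|\leq(2k+1)^r\leq2^k$, and there is a $j$ with $0\leq j<k$ and $|(j+1)B|\leq2|jB|$.

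Put $X=(j+1)B$ and $Y=jB$, and consider the matrix $T=(1_B(x-y))_{x\in X,\,y\in Y}$. Fourier inversion writes $T$ as an integral of matrices of rank one:
$$T_{xy}=\int_\T F_B(\xi)\,e(-x\xi)\,e(y\xi)\,d\xi .$$
So its trace norm is at most $\sqrt{|X||Y|}\,M\leq\sqrt2\,|Y|M$.

Since $j+1\leq k$, the Freiman isomorphism induces bijections $X\to(j+1)A$ and $Y\to jA$. They identify $T$ with the matrix $(1_A(x-y))_{x\in(j+1)A,\,y\in jA}$. Choose $\varphi$ with $|\varphi|\leq1$ and $F_A\overline\varphi=|F_A|$. The matrix $U=(\widehat\varphi(x-y))$ on the same index sets is a compression of multiplication by $\varphi$, so it has operator norm at most $1$. As $y+A\subset(j+1)A$ for every $y\in jA$,
$$\sum_{x,y}T_{xy}\overline{U_{xy}}=|Y|\sum_{a\in A}\overline{\widehat\varphi(a)}=|Y|\,\|F_A\|_1 .$$
The left side is at most the trace norm of $T$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integers}]
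The graph $A=\{(b,\theta(b)):b\in B\}\subset\Z^{d+1}$ is Freiman isomorphic to $B$, with the same degree as $\theta$. By Lemma~\ref{lem:Freiman} it has norm at most $\sqrt2M$. Apply Theorems~\ref{thm:main} and~\ref{thm:residues} to $A$, and project onto the last $d$ coordinates.
\end{proof}

\section{The limits of the structure forced by a small $L^1$-norm}\label{sec:examples}

We end by comparing the theorems with three examples.

The standard basis of $\Z^d$ has norm at most $M=\sqrt d$ by the Cauchy--Schwarz inequality. A flat of dimension $r$ contains at most $r+1$ of its points. So at least $cM^2/\log^{10}M$ flats can be needed in Theorem~\ref{thm:main}.

The cube $\{1,\dots,L\}^d$ with $L=2^{d^3}$ has norm at most $M=(Cd^3)^d$. At least $L$ flats of dimension less than $d$ are needed to cover it, and $L>M^{C\log M}$ for large $d$. So in both Theorem~\ref{thm:main} and Theorem~\ref{thm:partition} the dimension must be allowed to reach $c\log M/\log\log M$.

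The set $\{0,1\}^d$ has norm $(4/\pi)^d$ and meets all $2^d$ residue classes. So the exponent in Theorem~\ref{thm:residues} is at least $\log2/\log(4/\pi)=2.86\ldots$

We have not determined the best exponents. Nor have we obtained polynomially many flats and logarithmic dimension at the same time.

\begin{question}
Is every finite set $A\subset\Z^d$ with $\|F_A\|_1\leq M$ contained in $M^{C}$ flats of dimension $C\log M$?
\end{question}

Our results reduce the inverse problem to dimension $O(\log M)$, but they do not describe $A$ inside a flat of that dimension. In particular Theorem~\ref{thm:integers} detects the dimension of a set of integers only through exact Freiman homomorphisms of fairly high degree. The natural next step would be a version of Freiman's theorem with no exceptional points.

\begin{question}
Is every finite set $B\subset\Z$ with $\|F_B\|_1\leq M$ contained in $\exp(C\log^CM)$ generalised arithmetic progressions, each of rank at most $C\log^CM$ and size at most $|B|$?
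\end{question}

The obstacle to adapting our proof is that it relies on sections. Restricting to a coset keeps the coefficients equal to $0$ or $1$ and does not increase the norm. Restricting to a progression in general loses one of these two properties.

\begin{thebibliography}{99}

\bibitem{Alsalem1} A.\,E. Alsalem. A proof of the inverse and strong Littlewood conjectures. arXiv:2612.03970, 2026.

\bibitem{Alsalem2} A.\,E. Alsalem. The strong Littlewood conjecture for every $N$ and a simpler inverse theorem. arXiv:2612.39753, 2026.

\bibitem{Bedert} B. Bedert. Large sum-free subsets of sets of integers via $L^1$-estimates for trigonometric series. arXiv:2502.08624, 2025.

\bibitem{BG} T.\,F. Bloom and B. Green. Remarks on the inverse Littlewood conjecture. \emph{Q. J. Math.}, 77:541--552, 2026.

\bibitem{BS} T.\,F. Bloom and O. Sisask. The Kelley--Meka bounds for sets free of three-term arithmetic progressions. \emph{Essent. Number Theory}, 2:15--44, 2023.

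\bibitem{BM} A. Burgin and J. Mao. Remarks on the geometry of sets in $\Z^d$ with small Fourier $L^1$ norm. arXiv:2609.26619, 2026.

\bibitem{Chang} M.-C. Chang. A polynomial bound in Freiman's theorem. \emph{Duke Math. J.}, 113:399--419, 2002.

\bibitem{CS} E. Croot and O. Sisask. A probabilistic technique for finding almost-periods of convolutions. \emph{Geom. Funct. Anal.}, 20:1367--1396, 2010.

\bibitem{GGMT} W.\,T. Gowers, B. Green, F. Manners and T. Tao. On a conjecture of Marton. \emph{Ann. of Math.}, 201:515--549, 2025.

\bibitem{GMT} B. Green, F. Manners and T. Tao. Sumsets and entropy revisited. \emph{Random Structures Algorithms}, 66, 2025.

\bibitem{GS} B. Green and T. Sanders. A quantitative version of the idempotent theorem in harmonic analysis. \emph{Ann. of Math.}, 168:1025--1054, 2008.

\bibitem{Hanson} B. Hanson. Littlewood's problem for sets with multidimensional structure. arXiv:2003.01561, 2020.

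\bibitem{KM} Z. Kelley and R. Meka. Strong bounds for 3-progressions. In \emph{Proc. 64th IEEE Symposium on Foundations of Computer Science}, 2023.

\bibitem{Konyagin} S.\,V. Konyagin. On the Littlewood problem. \emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 45:243--265, 1981.

\bibitem{MPS} O.\,C. McGehee, L. Pigno and B. Smith. Hardy's inequality and the $L^1$ norm of exponential sums. \emph{Ann. of Math.}, 113:613--618, 1981.

\bibitem{Petridis} G. Petridis. The $L^1$-norm of exponential sums in $\Z^d$. arXiv:1110.2014, 2011.

\bibitem{Pichorides} S.\,K. Pichorides. On the $L^1$ norm of exponential sums. \emph{Ann. Inst. Fourier}, 30:79--89, 1980.

\bibitem{Rudin} W. Rudin. Trigonometric series with gaps. \emph{J. Math. Mech.}, 9:203--227, 1960.

\bibitem{Sanders} T. Sanders. On the Bogolyubov--Ruzsa lemma. \emph{Anal. PDE}, 5:627--655, 2012.

\bibitem{TV} T. Tao and V. Vu. \emph{Additive Combinatorics}. Cambridge University Press, 2006.

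\end{thebibliography}

\end{document}
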